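\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{te}{Theorem}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Qv}{\langle\Phi^\vee\rangle}
\newcommand{\ty}{\mathsf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}

\title{Layers of abelian arrangements\\ and the affine Dynkin diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A root system, a lattice $Y$ and a connected abelian Lie group $\GG$ define an arrangement of subgroups of $Y\otimes\GG$. For the coroot lattice and $\GG=\mathbb{C}^*$, Moci matched the Weyl group orbits of its points with the vertices of the affine Dynkin diagram. We extend this theorem to every $\GG$, every $Y$ and layers of every dimension: we determine orbits and stabilizers, and we count the layers by a sum over subdiagrams. Closed formulae follow for the characteristic polynomial, the Euler characteristic and, when $\GG$ is not compact, the Poincar\'e polynomial. For an elliptic curve and the coroot lattice the Euler characteristic is $(-1)^n|W|\sum 1/g_p$, where the $g_p$ are the comarks. This is the top term of a factorization in which the comarks play the role of exponents. Using a theorem of Rains, we obtain such a factorization for every irreducible complex reflection group acting on an abelian variety and fixing its origin.
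\end{abstract}

\section{Introduction}

Let $\Phi$ be a reduced irreducible root system of rank $n$ in a Euclidean space $V$, with long roots of squared length $2$, and let $W$ be its Weyl group. We identify $V$ with its dual. Fix a lattice $Y$ between the coroot lattice $\Qv$ and the coweight lattice, and a nontrivial connected abelian Lie group
$$\GG=(S^1)^k\times\mathbb{R}^l.$$
A root $\alpha$ gives a homomorphism $Y\otimes\GG\to\GG$, whose kernel we call $H_\alpha$. These kernels form an \emph{abelian arrangement}. It is called linear, toric or elliptic when $\GG$ is $\mathbb{C}$, $\mathbb{C}^*$ or an elliptic curve; in these cases $k=0,1,2$. We write $\RR$ for the complement of the arrangement.

A \emph{layer} is a connected component $C$ of an intersection of some $H_\alpha$, and $\Phi_C$ is the set of roots vanishing on $C$. Let $\CC^k_d$ be the set of layers for which $\Phi_C$ has rank $n-d$; the elements of $\CC^k_0$ are the \emph{points}. We will see that $l$ has no effect on the combinatorics.

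Let $\Delta=\{\alpha_1,\dots,\alpha_n\}$ be a simple system and $\alpha_0$ the lowest root, so that $\widetilde\Delta=\Delta\cup\{\alpha_0\}$ is the vertex set of the affine Dynkin diagram. The \emph{marks} $a_p$ and \emph{comarks} $g_p$ are defined by
$$a_0=1,\qquad \sum_{p=0}^n a_p\alpha_p=0,\qquad g_p\alpha_p^\vee=a_p\alpha_p .$$
For $J\subset\widetilde\Delta$ we denote by $a_J$ and $g_J$ the products of the marks and of the comarks over $J$. Let $\Phi_p$ be the root system with simple system $J_p=\widetilde\Delta\setminus\{\alpha_p\}$, and $W_p$ its Weyl group.

\medskip
For $\GG=\mathbb{C}^*$ and $Y=\Qv$, Moci \cite[Theorem 1]{Mo} proved that the points form $n+1$ orbits, with subsystems $\Phi_p$ and stabilizers $W_p$, so that
\begin{equation}\label{moci}
|\CC^1_0|=\sum_{p=0}^n\frac{|W|}{|W_p|}.
\end{equation}
From this and an identity of De Concini and Procesi \cite{DP} he deduced that $\RR$ has Euler characteristic $(-1)^n|W|$. His formulae for the other layers and for the Poincar\'e polynomial are sums over all flats of the linear arrangement, to be evaluated with the tables of \cite{OT}.

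Several parts of a more general picture are known. The subsystems $\Phi_C$ arise by iterating the procedure of Borel and de Siebenthal \cite{BdS}; see \cite{So,Bo} for $k=1$, \cite{FGL} for $k=2$, and \cite{BFM} for the use of alcoves in the study of commuting pairs and triples. For the classical types with their standard lattices, the toric and elliptic layers and their orbits were described by Bibby \cite{Bi}, and their posets were studied in \cite{DGP,BG}. Toric characteristic polynomials are computed in \cite{ACH} for the classical types. For the coweight lattice they can be obtained in all types by counting lattice points in the alcove \cite{Su,LTY}. The lack of an explicit formula in the elliptic case is pointed out in \cite{DGP}. Finally, Liu, Tran and Yoshinaga \cite{LTY} showed that for noncompact $\GG$ the characteristic polynomial determines the Poincar\'e polynomial. Here we treat all $\Phi$, $Y$, $\GG$ and $d$ together.

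\medskip
We call $J\subset\Phi$ a \emph{base} if it is a simple system of the root system $\Phi_J$ that it generates by reflections. Every proper subset of $\widetilde\Delta$ is a base. Let $W_J$ be the Weyl group of $\Phi_J$, $V_J$ its span, $\Lambda_J\subset V_J$ its coweight lattice, and $Y_J$ the orthogonal projection of $Y$ to $V_J$. Put
$$n_J=[Y_J:\langle J^\vee\rangle],\qquad c_J=[\Lambda_J:Y_J].$$
These numbers are easy to compute: $c_J$ is the greatest common divisor of the maximal minors of the matrix that pairs $J$ with a basis of $Y$, and $c_Jn_J$ is the Cartan determinant of $J$.

Let $\widetilde J$ be obtained from $J$ by adding the lowest root of each irreducible component. We write $J\to J'$, and call $J'$ a \emph{successor} of $J$, if $J'$ is obtained by deleting one vertex from each component of $\widetilde J$. The group $Y_J/\langle J^\vee\rangle$ has a canonical copy $Z_J\subset W_J$, which acts on $\widetilde J$ by diagram automorphisms (see \cite{IM} and Section 2.1).

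Now consider pairs $(J,B)$, where $J$ is a base and $B$ is a subgroup of $W$ with $BJ=J$. The group $\Omega=Z_J\rtimes B$ permutes the successors of $J$. Choose one successor $J'$ in each orbit, and call the pairs $(J',\Stab_\Omega J')$ the \emph{children} of $(J,B)$. \emph{Generation} $0$ consists of the pairs $(I,\Stab_W I)$, with one $I$ for each $W$-conjugacy class of subsets of $\Delta$. Generation $k+1$ is the disjoint union of the sets of children of the pairs of generation $k$. Our extension of Moci's theorem is the following.

\begin{te}\label{main}~
\begin{enumerate}
\item[(i)] The $W$-orbits of layers are in bijection with the pairs of generation $k$. The orbit attached to $(J,B)$ contains a layer $C$ with $\Phi_C=\Phi_J$ and with stabilizer $W_J\rtimes B$.
\item[(ii)] If $k\geq1$, then for every conjugation-invariant function $f$ of subsystems
$$\sum_{C\in\CC^k_d}f(\Phi_C)=\frac{n!}{d!}\sum_{J^1\to\dots\to J^k}\frac{a_{J^1}\,c_{J^1}}{n_{J^1}\cdots n_{J^{k-1}}}\;\frac{f(\Phi_{J^k})}{|W_{J^k}|},$$
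where $J^1$ runs over the subsets of $\widetilde\Delta$ with $n-d$ elements.
\end{enumerate}
\end{te}

Part (i), which iterates the classical alcove argument, is proved in Section 2. Part (ii) is proved in Section 3 by comparing volumes. In the toric case it extends (\ref{moci}) to every dimension, with no need to classify flats:
\begin{equation}\label{toric}
|\CC^1_d|=\frac{n!}{d!}\sum_{J\subset\widetilde\Delta,\ |J|=n-d}\frac{a_Jc_J}{|W_J|}.
\end{equation}

In Section 4 we give closed formulae, valid for all $k\geq1$, for the characteristic polynomial, for the Euler characteristic $\eu(\RR)$, and for the Poincar\'e polynomial when $l>0$. The elliptic case turns out to be especially simple. For $Y=\Qv$ we find
\begin{equation}\label{elleu}
\eu(\RR)=(-1)^n|W|\Big(\frac1{g_0}+\dots+\frac1{g_n}\Big).
\end{equation}
This is the top degree part of an identity in the cohomology of $Y\otimes\GG$,
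\begin{equation}\label{ellfac}
\sum_C|\mu(C)|\,[C]=\prod_{p=0}^n(1+g_p\theta),
\end{equation}
where $\mu$ is the M\"obius function of the poset of layers and $\theta$ is the class given by the scalar product. It is an elliptic counterpart of Brieskorn's factorization \cite{Br}.

In Section 5 we show that such a factorization holds for complex reflection groups as well. The proof describes the sheaf of logarithmic vector fields, and it is the only place where we use the theorem of Rains \cite{Ra} on quotients of abelian varieties.

We do not determine the individual Betti numbers of $\RR$ when $\GG$ is compact and $k\geq2$. In type $\ty A$ that problem includes the ordered configuration spaces of an elliptic curve.

\section{Orbits of layers}

\subsection{Statements}

We recall some facts from \cite[Chapters V and VI]{Bou}. Let $J$ be a base. The hyperplanes $\alpha=m$, with $\alpha\in\Phi_J$ and $m\in\mathbb{Z}$, cut $V_J$ into alcoves. The affine Weyl group $\widehat W_J=\langle J^\vee\rangle\rtimes W_J$ permutes the alcoves simply transitively. The closed fundamental alcove $\Sigma_J$ is a product of simplices, it meets each orbit of $\widehat W_J$ exactly once, and the roots in $\widetilde J$ are the inner normals of its walls. If $x\in\Sigma_J$ and $I\subset\widetilde J$ is the set of normals of the walls through $x$, then $I$ is a simple system of
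$$\Phi_J(x)=\{\alpha\in\Phi_J\mid\alpha(x)\in\mathbb{Z}\},$$
and the stabilizer of $x$ in $\widehat W_J$ projects isomorphically onto $W_I$. In particular the vertices of $\Sigma_J$ correspond bijectively to the successors of $J$.

The group mentioned in the Introduction is
$$Z_J=\{w\in W_J\mid w\Sigma_J=\Sigma_J+y\ \text{ for some }y\in Y_J\}.$$
It is the isomorphic image of the stabilizer of $\Sigma_J$ in $Y_J\rtimes W_J$, hence $Z_J\simeq Y_J/\langle J^\vee\rangle$. A subgroup $B\subset W$ preserving $J$ meets $W_J$ trivially and preserves $\Sigma_J$ and $Y_J$, so it normalizes $Z_J$.

Suppose that $Y=\Qv$. The points correspond to the descendants of $(\Delta,1)$. Since $Z_\Delta=1$, the children of this pair are the $n+1$ pairs $(J_p,1)$, and we recover Moci's theorem. The lattice $\Qv$ is generated by $\alpha_0^\vee,\dots,\alpha_n^\vee$ with the single relation $\sum g_p\alpha_p^\vee=0$. Therefore
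\begin{equation}\label{cyc}
Z_p:=Z_{J_p}\ \text{ is cyclic of order }\ n_{J_p}=g_p,
\end{equation}
and the next generation reads as follows.

\begin{co}\label{ellpts}
Let $Y=\Qv$ and $k=2$. The orbits of points correspond to the choices of a vertex $p$ of the affine diagram and of a $Z_p$-orbit of successors $J'$ of $J_p$. The corresponding stabilizer is $W_{J'}\rtimes\Stab_{Z_p}J'$.
\end{co}

\subsection{Examples}

\textbf{Case $\ty G_2$, $k=2$.} The systems $\Phi_p$ are $\ty G_2$, $\ty A_2$, $\ty A_1^2$, with comarks $1,1,2$. They give respectively three orbits of sizes $1,2,3$, three orbits of size $2$, and two orbits of size $3$. So there are $18$ points.

\medskip\noindent
\textbf{Case $\ty E_8$, $k=2$.} Corollary \ref{ellpts} gives $53$ orbits:
$$\begin{array}{c|ccccccccc}
\Phi_p&\ty E_8&\ty E_7\ty A_1&\ty E_6\ty A_2&\ty D_5\ty A_3&\ty A_4^2&\ty A_5\ty A_2\ty A_1&\ty A_7\ty A_1&\ty D_8&\ty A_8\\ \hline
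g_p&1&2&3&4&5&6&4&2&3\\
\text{orbits}&9&8&7&6&5&6&4&5&3
\end{array}$$
The action of $Z_p$ on the successors is free except in type $\ty D_8$, where the middle vertex of the extended diagram is fixed. The stabilizer for this orbit is $W(\ty D_4)^2\rtimes\mathbb{Z}/2$.

\subsection{Proofs}

For a subspace $U\subset V$ spanned by roots, let $Y_U\simeq Y/(Y\cap U^\perp)$ be the orthogonal projection of $Y$ to $U$.

\begin{lem}\label{coord}
The layers correspond $W$-equivariantly to the data $(U;x_1,\dots,x_k)$, with $x_i\in U/Y_U$, such that $U$ is spanned by the roots of $\Phi\cap U$ that are integral on all the $x_i$. These roots form $\Phi_C$.
\end{lem}

\begin{proof}
Let $S\subset\Phi$ span $U$. The identity component of $\bigcap_{\alpha\in S}H_\alpha$ is $(Y\cap U^\perp)\otimes\GG$. So the components of this intersection are the elements of the quotient $Y_U\otimes\GG=(U/Y_U)^k\times U^l$ that are killed by $S$. Such an element has coordinate $0$ in $U^l$. A root vanishing on one of the components vanishes on $U^\perp$, hence lies in $U$. Thus $U$ is the span of $\Phi_C$, and the statement follows.
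\end{proof}

Forgetting $x_{k+1}$ gives an equivariant map $\CC^{k+1}_d\to\CC^k_d$. Let $\mathcal V_J$ be the set of the vertices of all the alcoves of $\Phi_J$, that is, the set of $x\in V_J$ such that $\Phi_J(x)$ spans $V_J$. By Lemma \ref{coord}, if $\Phi_C=\Phi_J$ then
\begin{equation}\label{fibre}
\text{the fibre over $C$ is }\ \mathcal V_J/Y_J,
\end{equation}
and the layer given by $x\in\mathcal V_J$ has subsystem $\Phi_J(x)$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
We use induction on $k$. For $k=0$ a layer is a subspace spanned by roots. It is conjugate to $V_I$ for some $I\subset\Delta$, and $\Phi\cap V_I=\Phi_I$. The group $W_I$ is simply transitive on the simple systems of $\Phi_I$. Hence $I$ is unique up to conjugacy, and the stabilizer of $V_I$ is $W_I\rtimes\Stab_WI$.

Now let $C\in\CC^k_d$ have subsystem $\Phi_J$ and stabilizer $K=W_J\rtimes B$. By (\ref{fibre}), the orbits of $\CC^{k+1}_d$ lying over the orbit of $C$ correspond to the orbits of $\widehat K=Y_J\rtimes K$ on $\mathcal V_J$. The group $\widehat K$ permutes the alcoves, and its normal subgroup $\widehat W_J$ permutes them simply transitively. Therefore $\widehat K=\widehat W_J\rtimes\widehat\Omega$, where $\widehat\Omega$ is the stabilizer of $\Sigma_J$. No nonzero translation preserves $\Sigma_J$, so the projection $\widehat K\to K$ is injective on $\widehat\Omega$. Its image is $\Omega=Z_J\rtimes B$. Since an isometry acts on inner normals through its linear part, $\widehat\Omega$ permutes the vertices of $\Sigma_J$ as $\Omega$ permutes the successors of $J$.

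Each $\widehat W_J$-orbit in $\mathcal V_J$ contains exactly one vertex of $\Sigma_J$. Thus the $\widehat K$-orbits correspond to the children of $(J,B)$. Let $v$ be the vertex attached to $J'$, so that $\Phi_J(v)=\Phi_{J'}$. If $u\omega v=v$ with $u\in\widehat W_J$ and $\omega\in\widehat\Omega$, then $\omega v$ is a point of $\Sigma_J$ in the $\widehat W_J$-orbit of $v$. Hence both $\omega$ and $u$ fix $v$. The stabilizer in $K$ of the class of $v$ is the projection of the stabilizer of $v$ in $\widehat K$, and so it equals $W_{J'}\rtimes\Stab_\Omega J'$.
\end{proof}

\section{Number of layers}

\subsection{From faces of the alcove to layers}

We first take $k=1$ and work in the compact torus $T=V/Y$. For $J\subsetneq\widetilde\Delta$, let $F_J$ be the open face of the simplex $\Sigma=\Sigma_\Delta$ lying on the walls indexed by $J$. The image in $T$ of its affine span is a layer $C_J$, of dimension $n-|J|$ and with subsystem $\Phi_J$. Many subsets $J$ can give conjugate layers. The next lemma lets us count without knowing which ones do.

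We write $\cov(L)$ for the covolume of a lattice $L$ in its span; points have volume $1$. Dual lattices have inverse covolumes, so
\begin{equation}\label{covs}
c_J=\cov\langle J\rangle\cdot\cov(Y_J),\qquad n_J=\frac{\cov\langle J^\vee\rangle}{\cov(Y_J)}.
\end{equation}
We also have
\begin{equation}\label{split}
\cov(Y)=\cov(Y\cap V_J^\perp)\cdot\cov(Y_J).
\end{equation}

\begin{lem}\label{volume}
For every $W$-invariant function $\phi$ on $\CC^1_d$,
$$\sum_{C\in\CC^1_d}\phi(C)=\frac{n!}{d!}\sum_{J\subset\widetilde\Delta,\ |J|=n-d}\frac{a_Jc_J}{|W_J|}\,\phi(C_J).$$
\end{lem}

\begin{proof}
Two distinct $d$-dimensional layers meet in a set of smaller dimension. So the left side is the integral, over the union of these layers, of the function equal to $\phi(C)/\vol C$ on $C$. We pull this integral back along the covering $V/\Qv\to T$, whose degree is $|W|\vol\Sigma/\vol T$. The domain becomes the $d$-skeleton of the decomposition into alcoves. The orbit of $F_J$ in $V/\Qv$ consists of $|W|/|W_J|$ open faces, each of volume $\vol F_J$. Hence
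\begin{equation}\label{integral}
\sum_C\phi(C)=\sum_{|J|=n-d}\frac{\phi(C_J)}{|W_J|}\cdot\frac{\vol F_J}{\vol\Sigma}\cdot\frac{\vol T}{\vol C_J}.
\end{equation}
By (\ref{split}) the last factor is $\cov(Y_J)$.

Let $v_p$ be the vertex of $\Sigma$ opposite to the $p$-th wall. The barycentric coordinates on $\Sigma$ are $1+\alpha_0,a_1\alpha_1,\dots,a_n\alpha_n$. Choose $q$ with $\alpha_q\notin J$. Then the edges $v_p-v_q$, for $p\neq q$, form the basis dual to the vectors $a_p\alpha_p$, for $p\ne q$. The lattice $L$ that they span has covolume $n!\vol\Sigma$. The lattice $L\cap V_J^\perp$ is spanned by the edges with $\alpha_p\notin J$ and has covolume $d!\vol F_J$. The projection of $L$ to $V_J$ is dual to the lattice spanned by the $a_p\alpha_p$ with $\alpha_p\in J$. The analogue of (\ref{split}) for $L$ now gives
$$\frac{\vol F_J}{\vol\Sigma}=\frac{n!}{d!}\,a_J\cov\langle J\rangle .$$
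We substitute this in (\ref{integral}) and use (\ref{covs}).
\end{proof}

Taking $\phi=1$ we get (\ref{toric}), and taking the indicator function of an orbit we get the size of that orbit. For $d=0$ and $Y=\Qv$ the coefficient $n!\,a_Jc_J$ equals $|W|$, by Weyl's formula for the order of $W$; the argument above extends the usual proof of that formula to the faces of $\Sigma$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The case $k=1$ is Lemma \ref{volume}. Given $f$, define another invariant function by
$$f^+(\Phi_J)=\sum_{x\in\mathcal V_J/Y_J}f(\Phi_J(x)).$$
By (\ref{fibre}), the sum of $f$ over $\CC^{k+1}_d$ equals the sum of $f^+$ over $\CC^k_d$. The map $\mathcal V_J/\langle J^\vee\rangle\to\mathcal V_J/Y_J$ is $n_J$ to one. Its source has one $W_J$-orbit for each successor $J'$, of size $|W_J|/|W_{J'}|$. Therefore
$$\frac{f^+(\Phi_J)}{|W_J|}=\frac1{n_J}\sum_{J\to J'}\frac{f(\Phi_{J'})}{|W_{J'}|},$$
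and the formula follows by induction.
\end{proof}

\begin{re}
For $Y=\Qv$ and $J\subset\Delta$, the index $n_J$ plays the role of $n_\Theta$ in \cite[Section 3.2]{Mo}, with $\Theta=\Phi_J$. We do not use the expression $|Z(\Theta)|/|Z(\Phi)\cap Z(\Theta)|$ given there. If the two centres are intersected inside the torus, it has the value $2$ for a long root of $\ty C_n$, $n\geq2$, whereas $n_J=1$: the kernel of such a root has two components.
\end{re}

\subsection{Examples}

\textbf{Case $\ty F_4$.} The affine diagram is a path with marks $1,2,3,4,2$. Its ten subsets with two elements are as follows.
$$\begin{array}{c|cccc}
\text{type}&\ty A_2&\ty B_2&\ty A_1^2&\ty A_1^2\\ \hline
\text{number of subsets}&3&1&5&1\\
\sum a_J&16&12&24&3\\
(c_J,n_J)&(1,3)&(1,2)&(1,4)&(2,2)
\end{array}$$
Hence $|\CC^1_2|=12\left(\frac{16}6+\frac{12}8+\frac{24}4+\frac64\right)=140$. For $d=4,3,2,1,0$ formula (\ref{toric}) gives $1,24,140,204,72$, in agreement with the totals of the list in \cite[Section 3.3]{Mo}.

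\section{Topology of the complement}

\subsection{Theorems}

Let $\PP(\Psi)$ be the product of the exponents of a root system $\Psi$. The layers containing a layer $C$ form the intersection lattice of the linear arrangement of $\Phi_C$. So by \cite{Br,OT} the M\"obius function is $\mu(C)=(-1)^r\PP(\Phi_C)$, where $r$ is the rank of $\Phi_C$. The characteristic polynomial is then
$$\chi(q)=\sum_{r=0}^n(-1)^rb_r\,q^{n-r},\qquad b_r=\sum_{C\in\CC^k_{n-r}}\PP(\Phi_C).$$

For a root system $\Psi$, possibly reducible, and for $k\geq0$, set
$$e_k(\Psi)=\frac1{|W(\Psi)|}\sum_x\PP(\Psi_x),$$
where $x$ runs over the points of the arrangement defined by $\Psi$ and \emph{its own coroot lattice}. This number is multiplicative over irreducible components. Moci's computation of the toric Euler characteristic \cite[Section 4.1]{Mo}, or equivalently the identity of \cite{DP}, says that
\begin{equation}\label{eone}
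e_1(\Phi_J)=\sum_{J\to J'}\frac{\PP(\Phi_{J'})}{|W_{J'}|}=1.
\end{equation}

\begin{te}\label{top}
Let $k\geq1$. Then
\begin{equation}\label{br}
b_r=\frac{n!}{(n-r)!}\sum_{J\subset\widetilde\Delta,\ |J|=r}\frac{a_Jc_J}{n_J^{\,k-1}}\;e_{k-1}(\Phi_J),
\end{equation}
and
$$\eu(\RR)=(-1)^{n(k+l+1)}\,\frac{|W|\,e_k(\Phi)}{[Y:\Qv]^k}.$$
If $l>0$, the Poincar\'e polynomial of $\RR$ is
$$\sum_{r=0}^nb_r\,q^{r(k+l-1)}(1+q)^{k(n-r)}.$$
\end{te}

\begin{proof}
Consider the map $\CC^k_d\to\CC^1_d$ that keeps only $x_1$. Its fibre over a layer with subsystem $\Phi_J$ is the set of points of the arrangement of $\Phi_J$ in $(V_J/Y_J)^{k-1}$. Passing to the covering given by $\langle J^\vee\rangle$, we see that the sum of $\PP$ over this fibre is
\begin{equation}\label{fibresum}
|W_J|\,n_J^{1-k}\,e_{k-1}(\Phi_J).
\end{equation}
Lemma \ref{volume} now gives (\ref{br}).

The indicator function of $\RR$ is $\sum_C\mu(C)1_C$. Every layer other than a point has a circle as a factor, so the compactly supported Euler characteristic of $\RR$ is $(-1)^nb_n$. By the same covering argument $b_n=|W|e_k(\Phi)/[Y:\Qv]^k$. Poincar\'e duality in dimension $n(k+l)$ gives $\eu(\RR)$.

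For $l>0$ it is proved in \cite[Section 7]{LTY} that the Poincar\'e polynomial is
$$(-q^{k+l-1})^n\,\chi^{\GG}\big(-(1+q)^k/q^{k+l-1}\big),$$
where
$$\chi^{\GG}(q)=\sum_{S\subset\Phi^+}(-1)^{|S|}\,\Big|\pi_0\Big(\bigcap_{\alpha\in S}H_\alpha\Big)\Big|\;q^{n-\operatorname{rk}S}.$$
A layer $C$ is a component of the intersection indexed by $S$ exactly when $S$ is a spanning subset of $\Phi_C\cap\Phi^+$. By Whitney's formula the signs of these subsets add up to $\mu(C)$. Thus $\chi^{\GG}=\chi$.
\end{proof}

The next theorem makes these formulae explicit for all $k$ at once. (Its exceptional cases could also be approached through the M\"obius function of the lattice of closed subsystems, studied in \cite{DH}.)

\begin{te}\label{table}
For all $k\geq0$,
\begin{equation}\label{rec}
e_{k+1}(\Phi)=\sum_{p=0}^ng_p^{-k}\,e_k(\Phi_p).
\end{equation}
Put $s=2^k$ and $t=3^k$, and let $[x^n]$ denote the coefficient of $x^n$. Then
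\begin{align*}
e_k(\ty A_n)&=(n+1)^{k-1},\\
e_k(\ty B_n)&=s\,[x^n]\,(1-x)^{-s/2}(1-x/2)^{s-1},\\
e_k(\ty C_n)&=[x^n]\,(1-x)^{-s/2},\\
e_k(\ty D_n)&=2s\,[x^n]\,(1-x)^{-s/2}(1-x/2)^{s},\\
e_k(\ty G_2)&=\frac s4+\frac t6,\\
e_k(\ty F_4)&=\frac{7s}{48}+\frac{25s^2}{192}+\frac{s^3}{384}+\frac t{18},\\
e_k(\ty E_6)&=\frac{4t}{27}+\frac{st}{12}+\frac{t^2}{162},\\
e_k(\ty E_7)&=\frac{9s}{112}+\frac{55s^2}{384}+\frac{19s^3}{1536}+\frac{s^4}{21504}+\frac{st}{36},\\
e_k(\ty E_8)&=\frac{1177s}{7168}+\frac{323s^2}{4096}+\frac{31s^3}{12288}+\frac{s^4}{344064}\\
&\qquad+\frac{13t}{162}+\frac{t^2}{3888}+\frac{st}{72}+\frac{5^k}{100}-\frac{233}{5760}.
\end{align*}
\end{te}

\begin{proof}
Take $Y=\Qv$. The $p$-th orbit of $\CC^1_0$ has $|W|/|W_p|$ elements. By (\ref{cyc}) and (\ref{fibresum}), the points of $\CC^{k+1}_0$ over each of them contribute $|W_p|g_p^{-k}e_k(\Phi_p)$. This proves (\ref{rec}).

In type $\ty A_n$ there is no proper subsystem of rank $n$. So the points are the $(n+1)^k$ elements killed by all roots, and each contributes $n!$.

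In the other classical types we use the standard lattice $\mathbb{Z}^n$ and consider a point of $\GG^n$. All its coordinates are among the $s$ elements killed by $2$: if $2y\neq0$, then $m>0$ coordinates equal to $\pm y$ contribute only $m-1$ to the rank. A value taken $m$ times contributes a factor $\ty C_m$ in type $\ty C$ and a factor $\ty D_m$ in type $\ty D$. In type $\ty B$ it contributes $\ty B_m$ if it is zero and $\ty D_m$ otherwise. The factor $\ty D_1$ has rank $0$ and must be excluded, so we give it weight $0$. The series $\sum_m\PP(\Psi_m)x^m/(2^mm!)$ is $(1-x)^{-1/2}$ for $\Psi=\ty B,\ty C$, and it is $(1-x)^{-1/2}(1-x/2)$ for $\Psi=\ty D$. We multiply $s$ such series. In types $\ty B$ and $\ty D$ the coroot lattice has index $2$ in $\mathbb{Z}^n$, which gives the factor $s$. The further factor $2$ comes from $|W(\ty D_n)|=2^{n-1}n!$.

For the exceptional types write $e=e_k$ and $e'=e_{k+1}$. After inserting the values for type $\ty A$, formula (\ref{rec}) reads
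\begin{align*}
e'(\ty G_2)-e(\ty G_2)&=\tfrac s4+\tfrac t3,\\
e'(\ty F_4)-e(\ty F_4)&=e(\ty B_4)+\tfrac12e(\ty C_3)+\tfrac t9+\tfrac{s^2}8,\\
e'(\ty E_6)-3e(\ty E_6)&=\tfrac{st}4+\tfrac{t^2}{27},\\
e'(\ty E_7)-2e(\ty E_7)&=e(\ty D_6)+\tfrac{s^2}8+\tfrac{st}9+\tfrac{s^3}{32},\\
e'(\ty E_8)-e(\ty E_8)&=\tfrac12e(\ty E_7)+\tfrac13e(\ty E_6)+\tfrac14e(\ty D_5)+\tfrac1se(\ty D_8)\\
&\qquad+\tfrac t9+\tfrac{s^2}{16}+\tfrac{5^k}{25}+\tfrac{st}{36}.
\end{align*}
The classical values that occur are
$$e(\ty C_3)=\tfrac{s(s+2)(s+4)}{48},\qquad e(\ty B_4)=\tfrac{s(s^2+26s+8)}{128},\qquad e(\ty D_5)=\tfrac{s^2(s+6)}{32},$$
$$e(\ty D_6)=\tfrac{s^2(s^2+66s+248)}{1536},\qquad e(\ty D_8)=\tfrac{s^2(s^3+180s^2+2732s+6096)}{49152}.$$
Taken in order, the five equations have the form $e_{k+1}-ze_k=\sum_{m\neq z}\gamma_mm^k$. The solution of such an equation is $e_k=\gamma z^k+\sum_m\gamma_mm^k/(m-z)$, and the constant $\gamma$ is fixed by $e_1=1$. This gives the stated values.
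\end{proof}

\subsection{The elliptic case}

Let $\GG=E=\mathbb{C}/(\mathbb{Z}+\tau\mathbb{Z})$ with $\operatorname{Im}\tau>0$. We identify $X=Y\otimes E$ with $T\times T$ by $(x,y)\mapsto x+\tau y$. Let $\theta\in H^2(X,\mathbb{R})$ be the class of $\sum dx_i\wedge dy_i$, in orthonormal coordinates on $V$. Each layer $C$ is a complex submanifold and has a cohomology class $[C]$.

\begin{te}\label{ell}
The characteristic polynomial of the elliptic arrangement is
$$\chi(q)=\sum_{J\subsetneq\widetilde\Delta}(-1)^{|J|}\frac{n!}{(n-|J|)!}\;\frac{a_Jc_J}{n_J}\;q^{n-|J|}.$$
For every conjugation-invariant function $f$ of subsystems,
\begin{equation}\label{classes}
\sum_Cf(\Phi_C)\,[C]=\sum_{J\subsetneq\widetilde\Delta}g_J\,\theta^{|J|}\sum_{J\to J'}\frac{f(\Phi_{J'})}{|W_{J'}|}.
\end{equation}
In particular the factorization (\ref{ellfac}) holds.
\end{te}

\begin{proof}
The first formula follows from (\ref{br}) and (\ref{eone}).

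We have $H^*(X,\mathbb{R})=\bigwedge V\otimes\bigwedge V$. By a theorem of Steinberg \cite[Chapter V, \S2, Exercise 3]{Bou}, the $W$-modules $\bigwedge^iV$ are absolutely irreducible and pairwise nonisomorphic. So the invariant classes of degree $2r$ are the multiples of $\theta^r$. The left side of (\ref{classes}) is invariant, because $W$ acts holomorphically. We can therefore find its coefficient of $\theta^{n-d}$ by integrating against $\theta^d$.

If $C\in\CC^2_d$ and $\Phi_C$ spans $U$, then by (\ref{split})
$$\frac{\int_C\theta^d}{\int_X\theta^n}=\frac{d!\,\cov(Y\cap U^\perp)^2}{n!\,\cov(Y)^2}=\frac{d!}{n!}\,\cov(Y_U)^{-2}.$$
This is a conjugation-invariant function of $\Phi_C$. Applying Theorem \ref{main}(ii) to its product with $f$, we find that the required coefficient is
$$\sum_{|J|=n-d}\frac{a_Jc_J}{n_J\cov(Y_J)^2}\sum_{J\to J'}\frac{f(\Phi_{J'})}{|W_{J'}|}.$$
By (\ref{covs}) the first fraction is $a_J\cov\langle J\rangle/\cov\langle J^\vee\rangle$. This equals $g_J$, since $a_p\alpha_p=g_p\alpha_p^\vee$, and (\ref{classes}) is proved. For $f=\PP$ the inner sums are $1$ by (\ref{eone}). As $\theta^{n+1}=0$, we obtain (\ref{ellfac}).
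\end{proof}

In the toric case the equivariant Euler characteristic is, up to sign, the regular character \cite[Section 4.1]{Mo}. In the elliptic case $W$ need not act freely on $\RR$, and the answer involves the groups $Z_p$.

\begin{te}
For $\GG=E$ and $Y=\Qv$,
$$\sum_i(-1)^iH^i(\RR,\mathbb{C})=(-1)^n\sum_{p=0}^n\Ind_{Z_p}^W(\det)$$
as virtual representations of $W$. In particular (\ref{elleu}) holds.
\end{te}

\begin{proof}
The trace of $w$ on the left side is the Euler characteristic of the complex variety $\RR^w$, which can be computed with compact supports. Partition $\RR\subset T\times T$ according to the open face containing the first coordinate. The part corresponding to the orbit of $F_J$ is
$$W\times_{W_J}(F_J\times T_J),\qquad T_J=T\setminus\bigcup_{\alpha\in\Phi_J}\ker\alpha,$$
where $W_J$ acts trivially on $F_J$.

If $|J|<n$, a circle in the subtorus tangent to $V_J^\perp$ acts freely on $T_J$ and commutes with $W_J$. So this part contributes $0$. If $J=J_p$, then $F_J$ is a point and $T_J$ is a disjoint union of open alcoves of $\Phi_p$. These are permuted transitively by $W_p$, with stabilizer $Z_p$. An element $w$ preserving an open alcove fixes in it an open cell of dimension $\dim V^w$, and $(-1)^{\dim V^w}=(-1)^n\det w$. Hence this part contributes $(-1)^n\Ind_{Z_p}^W(\det)$.
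\end{proof}

\subsection{Examples}

\textbf{Case $\ty F_4$.} For $k=1$, formula (\ref{br}) gives $b_r=1,24,208,768,1152$, and hence the Poincar\'e polynomial found in \cite{Mo}. For $k=2$ the table of Section 3.2 gives $b_2=12\left(\frac{16}3+\frac{12}2+\frac{24}4+3\right)=244$. The whole elliptic characteristic polynomial is
$$q^4-24q^3+244q^2-1272q+3840 .$$
The comarks are $1,2,3,2,1$, and indeed $3840=1152\cdot\frac{10}3$.

\medskip\noindent
\textbf{Case $\ty E_8$.} The reciprocals of the comarks add up to $53/15$. The complement of the elliptic arrangement therefore has Euler characteristic $2461777920$.

\section{Complex reflection groups}

\subsection{Theorems}

In this section $X$ is any complex abelian variety of dimension $n$, with Lie algebra $\fa$. Let $G$ be a nontrivial finite group of automorphisms of the variety $X$, acting faithfully on $\fa$ as an irreducible group generated by complex reflections.

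The \emph{mirrors} are the components of codimension one of the fixed loci of the elements of $G$. Let $D$ be their union. Layers and the function $\mu$ are defined as before. The layers are translates of abelian subvarieties, and near each point $D$ is a central hyperplane arrangement. In particular $\mu(C)$ has sign $(-1)^{\operatorname{codim}C}$. Let $\mathcal D$ be the sheaf of vector fields tangent to $D$; it is reflexive.

The group $G$ is called \emph{crystallographic} if the group of all the lifts of its elements to $\fa$ is generated by affine reflections. The following was conjectured by Bernstein and Schwarzman \cite{BS}. It is the main theorem of \cite{Ra}, where it is proved case by case.

\begin{te}[Rains]\label{rains}
If $G$ is crystallographic, then $X/G$ is a weighted projective space.
\end{te}

For $W$ acting on $\Qv\otimes E$ this is the case considered by Looijenga \cite{Lo}: the weights are the comarks, and the mirrors are the components of the $H_\alpha$. As usual we normalize the weights so that any $n$ of them have greatest common divisor $1$.

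\begin{te}\label{cx}
Suppose that $X/G\simeq\mathbb{P}(w_0,\dots,w_n)$. Then $\OO(1)$ determines an ample line bundle $L$ on $X$, whose first Chern class we call $\theta$, with the following properties.
\begin{enumerate}
\item[(i)] If $\fa\simeq\fa^*$ as $G$-modules, there is an exact sequence
$$0\to\mathcal D\to\bigoplus_{i=0}^nL^{-w_i}\to\OO_X\to0,$$
and
$$\sum_C|\mu(C)|\,[C]=\prod_{i=0}^n(1+w_i\theta),\qquad\eu(X\setminus D)=(-1)^n|G|\sum_{i=0}^n\frac1{w_i}.$$
\item[(ii)] Otherwise $\mathcal D\simeq\bigoplus_{j=1}^nL^{-m_j}$ for some positive integers $m_j$, and
$$\sum_C|\mu(C)|\,[C]=\prod_{j=1}^n(1+m_j\theta),\qquad\eu(X\setminus D)=(-1)^n|G|\,\frac{m_1\cdots m_n}{w_0\cdots w_n}.$$
\end{enumerate}
Both factorizations hold in the Chow ring of $X$.
\end{te}

As in the theorems of Saito and Terao on linear reflection arrangements (see \cite[Chapter 6]{OT}), we obtain the logarithmic vector fields from the invariant ones. The main step in (ii) is to show that the latter form a Cohen--Macaulay module; the corresponding question for rings of invariants is treated in \cite[Section 2.4]{Ra}.

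\begin{proof}
\emph{The line bundle.} Let $\pi:X\to\mathbb{P}=\mathbb{P}(w_0,\dots,w_n)$ be the quotient map, and let $R=\mathbb{C}[x_0,\dots,x_n]$ with $\deg x_i=w_i$. Remove from $\mathbb{P}$ the points over which $\mathbb{C}^*$ does not act freely on $\mathbb{C}^{n+1}$. Remove also the images of the components of codimension at least $2$ of the fixed loci of the subgroups of $G$. We get an open set $U$ whose complement has codimension at least $2$, and the same is true of $X^\circ=\pi^{-1}(U)$.

Since $X$ is smooth, $\pi^*\OO_U(1)$ extends uniquely to a $G$-linearized line bundle $L$, and $\pi^*x_i$ extends to an invariant section $\vartheta_i$ of $L^{w_i}$. If $N$ is a common multiple of the weights, then $L^N=\pi^*\OO_{\mathbb{P}}(N)$. Hence $L$ is ample, the $\vartheta_i$ have no common zero, and
\begin{equation}\label{deg}
\int_X\theta^n=\frac{|G|}{w_0\cdots w_n}.
\end{equation}

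\emph{Invariant vector fields.} Let $\mathcal F=(\pi_*T_X)^G|_U$. On $X^\circ\setminus D$ the map $\pi$ is \'etale. At a point of $X^\circ\cap D$ the stabilizer is generated by one reflection, of order $e>1$. In suitable local coordinates $\pi(z)=(z_1^e,z_2,\dots,z_n)$ and $D=\{z_1=0\}$. The fields $z_1\partial_1,\partial_2,\dots,\partial_n$ are a local basis both of $\mathcal F$ over $\OO_U$ and of $\mathcal D$ over $\OO_X$. Thus
\begin{equation}\label{pull}
\pi^*\mathcal F\simeq\mathcal D|_{X^\circ}.
\end{equation}

\emph{Case (i).} Here $T_X=\fa\otimes\OO_X$ is equivariantly isomorphic to $\Omega^1_X$. In the same coordinates the invariant forms have the basis $d(z_1^e),dz_2,\dots,dz_n$. Hence $\mathcal F\simeq\Omega^1_U$. By the Euler sequence, $\Omega^1_U$ is the kernel of $(w_ix_i):\bigoplus\OO_U(-w_i)\to\OO_U$. The map $(w_i\vartheta_i):\bigoplus L^{-w_i}\to\OO_X$ is surjective, so its kernel is a vector bundle. By (\ref{pull}) this kernel is isomorphic to $\mathcal D$ on $X^\circ$. Both sheaves are reflexive, so they are isomorphic on $X$.

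\emph{Case (ii).} Consider the graded $R$-module
$$M=\bigoplus_{m\in\mathbb{Z}}H^0(X,T_X\otimes L^m)^G=\bigoplus_{m\in\mathbb{Z}}H^0(U,\mathcal F(m)).$$
It is finitely generated, because $L$ is ample and the $\vartheta_i$ have no common zero. The \v Cech complex of the affine cover $\{\vartheta_i\neq0\}$ shows that its local cohomology at $R_+$ vanishes in degrees $0$ and $1$, and that
$$H^{i+1}_{R_+}(M)=\bigoplus_m\big(\fa\otimes H^i(X,L^m)\big)^G\qquad(i\geq1).$$
Let $1\leq i\leq n-1$. On an abelian variety $H^i(X,L^m)=0$ for $m\neq0$, while $H^i(X,\OO_X)=\bigwedge^i\bar{\fa}^*\simeq\bigwedge^i\fa$. So the group above is $\operatorname{Hom}_G(\fa^*,\bigwedge^i\fa)$.

We claim that it is zero. For each of the $h$ reflecting hyperplanes $H\subset\fa$, let $\epsilon_H\in\mathbb{C}G$ be the average of the elements that fix $H$ pointwise. Then $1-\epsilon_H$ acts on $\fa$ and on $\fa^*$ as a projector of rank one. On $\bigwedge^i\fa$ it acts as the extension of the projector of $\fa$ to a derivation. By Schur's lemma the central element $\sum_H(1-\epsilon_H)$ acts on $\fa$ and $\fa^*$ as the scalar $h/n$, and therefore on $\bigwedge^i\fa$ as $ih/n$. This proves the claim for $i>1$. For $i=1$ it is the hypothesis of (ii).

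Thus $M$ has depth $n+1$, and it is free by the Auslander--Buchsbaum formula. The cone over $U$ is open in $\mathbb{C}^{n+1}$, so the pullback of $\mathcal F$ to it is the sheaf associated with its module of sections $M$. Hence $\mathcal F\simeq\bigoplus_{j=1}^n\OO_U(-m_j)$, where the $m_j$ are the degrees of a homogeneous basis of $M$. They are positive, since $L$ is ample and $\fa^G=0$. By (\ref{pull}) and reflexivity, $\mathcal D\simeq\bigoplus L^{-m_j}$.

\emph{Chern classes.} In both cases $\mathcal D$ is locally free. So $D$ is a union of smooth hypersurfaces which is locally analytically a free hyperplane arrangement. For such a divisor in a smooth complete variety, Aluffi \cite[Theorem 1.1]{Al} proved that $c(\mathcal D)\cap[X]$ is the Chern--Schwartz--MacPherson class of the function $1_{X\setminus D}$. This function is $\sum\mu(C)1_C$, and every layer is smooth with trivial tangent bundle. Therefore
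$$c(\mathcal D)=\sum_C\mu(C)\,[C].$$
On the other hand $c(\mathcal D)$ is $\prod(1-w_i\theta)$ in case (i) and $\prod(1-m_j\theta)$ in case (ii). Changing signs in odd codimension gives the factorizations. The degree of the zero-dimensional part is $\eu(X\setminus D)$, and we evaluate it by (\ref{deg}).
\end{proof}

By Theorem \ref{rains}, Theorem \ref{cx} applies to every crystallographic $G$. With rational coefficients the condition on the lattice can be dropped.

\begin{co}
Suppose that $G$ fixes the origin of $X$. Then $\sum_C|\mu(C)|[C]$ is a product of factors $1+m\theta$ in $H^*(X,\mathbb{Q})$, with positive integers $m$ and a single class $\theta\in H^2(X,\mathbb{Q})$. There are $n+1$ factors if $\fa\simeq\fa^*$, and $n$ factors otherwise.
\end{co}

\begin{proof}
Write $X=\fa/\Lambda$. The subgroup of $\Lambda\rtimes G$ generated by its affine reflections contains $G$, so it has the form $\Lambda'\rtimes G$. The lattice $\Lambda'$ contains $(1-\sigma)\Lambda$ for every reflection $\sigma\in G$, hence it has finite index in $\Lambda$. The action of $G$ on $X'=\fa/\Lambda'$ is crystallographic. The mirrors of $X$ and of $X'$ are the images of the same affine hyperplanes. So the layers of $X'$ are the components of the preimages of the layers of $X$, with the same values of $\mu$. The isogeny $X'\to X$ induces an isomorphism in rational cohomology, and we apply Theorems \ref{rains} and \ref{cx} to $X'$.
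\end{proof}

\subsection{Examples}

\textbf{Case $G(r,1,n)$, $r=3,4,6$.} Let $X=E^n$, where $E$ has an automorphism of order $r$ fixing the origin. Then $X/G=\operatorname{Sym}^n\mathbb{P}^1=\mathbb{P}^n$. Exactly $r$ points of $E$ have a nontrivial stabilizer. Choosing the coordinates one at a time, we get $\eu(X\setminus D)=\prod_{i=1}^n(-ir)=(-1)^n|G|$. So all the $m_j$ equal $1$, and $\sum|\mu(C)|[C]=(1+\theta)^n$.

\medskip\noindent
\textbf{Case $G_{24}$.} Let $X$ be the Jacobian of Klein's quartic and $G=\{\pm1\}\times PSL_2(7)$. Then $\fa\not\simeq\fa^*$ and $X/G=\mathbb{P}(1,2,4,7)$, by \cite{MM}. All reflections have order $2$, so the Hurwitz formula gives $[D]=14\theta$ and $m_1+m_2+m_3=14$.

Let $x$ lie over $[0:0:0:1]$. The quotient of $G_x$ by its reflection subgroup is the local fundamental group of this singular point, which has order $7$. The only subgroups of $G$ with such a quotient are cyclic of order $7$ or $14$, and they contain no reflections. Hence $|G_x|=7$, $x\notin D$, and the $\vartheta_i/\vartheta_3^{w_i/7}$, for $i=0,1,2$, are local coordinates at $x$. Thus $\mathcal D_x=T_xX\simeq L_x\oplus L_x^2\oplus L_x^4$ as $G_x$-modules, and the numbers $-m_j$ are congruent to $1,2,4$ modulo $7$. We conclude that
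$$\sum_C|\mu(C)|\,[C]=(1+3\theta)(1+5\theta)(1+6\theta),\qquad\eu(X\setminus D)=-540 .$$

\begin{thebibliography}{99}

\bibitem{Al} P. Aluffi, \emph{Chern classes of free hypersurface arrangements}, J. Singul. 5 (2012); arXiv:1201.5396.

\bibitem{ACH} F. Ardila, F. Castillo, M. Henley, \emph{The arithmetic Tutte polynomials of the classical root systems}, Int. Math. Res. Not. (2015).

\bibitem{BS} J. Bernstein, O. Schwarzman, \emph{Chevalley's theorem for the complex crystallographic groups}, J. Nonlinear Math. Phys. 13 (2006).

\bibitem{Bi} C. Bibby, \emph{Representation stability for the cohomology of arrangements associated to root systems}, J. Algebraic Combin. 48 (2018).

\bibitem{BG} C. Bibby, N. Gadish, \emph{Combinatorics of orbit configuration spaces}, Int. Math. Res. Not. (2021).

\bibitem{Bo} C. Bonnaf\'e, \emph{Quasi-isolated elements in reductive groups}, Comm. Algebra 33 (2005).

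\bibitem{BFM} A. Borel, R. Friedman, J. W. Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. 157 (2002), no. 747.

\bibitem{BdS} A. Borel, J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Masson, 1981.

\bibitem{Br} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math. 317, Springer, 1973.

\bibitem{DP} C. De Concini, C. Procesi, \emph{A curious identity and the volume of the root spherical simplex}, with an appendix by J. R. Stembridge, Rend. Lincei Mat. Appl. 17 (2006), 155--165.

\bibitem{DGP} E. Delucchi, N. Girard, G. Paolini, \emph{Shellability of posets of labeled partitions and arrangements defined by root systems}, Electron. J. Combin. 26 (2019); arXiv:1706.06360.

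\bibitem{DH} D. I. Deriziotis, D. F. Holt, \emph{The M\"obius function of the lattice of closed subsystems of a root system}, Comm. Algebra 21 (1993).

\bibitem{FGL} D. Fr\u{a}\c{t}il\u{a}, S. Gunningham, P. Li, \emph{The Jordan--Chevalley decomposition for $G$-bundles on elliptic curves}, arXiv:2007.03229.

\bibitem{IM} N. Iwahori, H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem{LTY} Y. Liu, T. N. Tran, M. Yoshinaga, \emph{$G$-Tutte polynomials and abelian Lie group arrangements}, Int. Math. Res. Not. (2021); arXiv:1707.04551.

\bibitem{Lo} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. 38 (1976).

\bibitem{MM} D. Markushevich, A. Moreau, \emph{Action of the automorphism group on the Jacobian of Klein's quartic curve II: invariant theta functions}, \'Epijournal G\'eom. Alg\'ebrique (2024).

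\bibitem{Mo} L. Moci, \emph{Combinatorics and topology of toric arrangements defined by root systems}, Rend. Lincei Mat. Appl. 19 (2008), 293--308. Section numbers refer to arXiv:0912.5458.

\bibitem{OT} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Ra} E. M. Rains, \emph{Quotients of abelian varieties by reflection groups}, arXiv:2303.04786.

\bibitem{So} E. Sommers, \emph{A generalization of the Bala--Carter theorem for nilpotent orbits}, Int. Math. Res. Not. (1998).

\bibitem{Su} R. Suter, \emph{The number of lattice points in alcoves and the exponents of the finite Weyl groups}, Math. Comp. 67 (1998).

\end{thebibliography}

\end{document}
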